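\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\def\bbC{\mathbb C}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sC{{\mathcal C}}
\def\sD{{\mathcal D}}
\def\sE{{\mathcal E}}
\def\sF{{\mathcal F}}
\def\sM{{\mathcal M}}
\def\sN{{\mathcal N}}
\def\sS{{\mathcal S}}
\def\sT{{\mathcal T}}
\def\bM{{\mathbf M}}
\def\bT{{\mathbf T}}
\def\cstar{{$\mathrm{C}^*$}}
\newcommand{\fe}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
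\title[Isomorphisms of Logmodular and Subdiagonal Algebras]
      {Isomorphisms of Logmodular\\ and Subdiagonal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded isomorphism between logmodular operator algebras
is completely bounded and extends uniquely to an isomorphism of their
\cstar-envelopes.
The proof uses no coordinates.
It also applies to many subalgebras of groupoid \cstar-algebras and to
semicrossed products by Ore semigroups, for which the \cstar-envelope
turns out to be a purely algebraic invariant.
Every algebraic isomorphism between Arveson's finite subdiagonal algebras
is a $*$-isomorphism of the ambient von Neumann algebras followed by an
inner automorphism.
\end{abstract}
\maketitle

This paper asks how much of a \cstar-algebra can be recovered from the
multiplication in a nonselfadjoint subalgebra that generates it.
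There are two classical models.
Gardner~\cite{Gar65} showed that isomorphic \cstar-algebras are
$*$-isomorphic, and Ringrose~\cite{Rin66} showed that an isomorphism of
nest algebras is spatial, so that it extends to all bounded operators.
Nothing of the kind is true for operator algebras in general.
The \cstar-envelope is built from the matrix norms, and an isomorphism can
change it even in dimension three (Example~\ref{ex:sharp}).

For limit algebras, Power conjectured that the \cstar-envelope is an
algebraic invariant \cite[Notes to Chapter~8]{Pow92} and, further, that
algebraically isomorphic algebras are isometrically isomorphic
(see~\cite[Section~2]{DHK01}).
Donsig, Hudson and Katsoulis~\cite{DHK01} established automatic continuity
in this setting.
They deduced the first conjecture for limits of finite dimensional nest
algebras, and the second for strongly maximal triangular algebras
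generated by their order preserving normalizers; see also~\cite{DPP01} and
its erratum.
Donsig and Pitts~\cite{DP08} proved that bounded isomorphisms between
triangular subalgebras of \cstar-diagonals are completely bounded, and
that the envelope of a triangular limit algebra is an algebraic invariant.
Pitts~\cite{Pit08} obtained complete boundedness whenever there is a
norming \cstar-subalgebra.
In these papers the invariance of the envelope is confined to AF algebras,
which are classified by $K$-theory.
Semicrossed products of commutative \cstar-algebras by a single map have
been classified up to algebraic isomorphism through their
characters and nest representations~\cite{DK08}, completing work begun
in~\cite{AJ69}.
For noncommutative coefficients~\cite{DKak14}, for triangular subalgebras
of von Neumann algebras~\cite{MSS88}, and for logmodular
algebras~\cite{BL03}, the general theorems that we know concern isometric
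maps.

Our main result needs no diagonal, no coordinates and no classification
theorem.
Every bounded isomorphism between logmodular algebras is completely
bounded and extends uniquely to an isomorphism of the \cstar-envelopes,
which are therefore $*$-isomorphic (Theorem~\ref{thm:extend} and
Corollary~\ref{cor:envelope}).
We prove this for a wider class, the thick algebras defined below.
The idea is that the norm of the subalgebra detects the pure states of the
envelope.
An isomorphism then induces two bijections of pure states, one for each
side, and together they force it to be spatial in every irreducible
representation.

We next prove automatic continuity for the principal examples
(Theorem~\ref{thm:continuous}).
This yields the rigidity that Power proposed, for all of Arveson's
noncommutative $H^\infty$ algebras: up to an inner automorphism, an
algebraic isomorphism between finite subdiagonal algebras is the
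restriction of a $*$-isomorphism of von Neumann algebras
(Theorem~\ref{thm:subdiagonal}).
For logmodular algebras with simple envelope, bounded isomorphisms have
this form up to an arbitrarily small error (Theorem~\ref{thm:almost}).
Finally, the envelope is a purely algebraic invariant for the subalgebras
of groupoid \cstar-algebras given by directed orders
(Theorem~\ref{thm:groupoid}) and for semicrossed products of arbitrary
unital \cstar-algebras by Ore semigroups (Theorem~\ref{thm:semicrossed}).
No amenability is assumed in either case.

\medskip
\noindent
\textbf{Preliminaries.}
All \cstar-algebras are unital, and subalgebras are norm-closed and
contain the unit.
An \emph{isomorphism} is a multiplicative complex-linear bijection, not
assumed to preserve adjoints; we add the word \emph{algebraic} to stress
that continuity is not assumed either.
We write $\Ad x$ for the map $c\mapsto xcx^{-1}$.

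A subalgebra $\sA$ of a \cstar-algebra $\sC$ has \emph{factorization} if
every positive invertible element of $\sC$ equals $a^*a$ for some $a$ that
is invertible in $\sA$.
It is \emph{logmodular} if every such element is a norm limit of elements
$a^*a$ of this kind~\cite{BL03}.
We call $\sA$ \emph{thick} in $\sC$ if
\begin{itemize}
\item[(T1)] every positive element of $\sC$ is a norm limit of finite sums
$\sum a_i^*a_i$, and also of finite sums $\sum a_ia_i^*$, with
$a_i\in\sA$;
\item[(T2)] for every positive non-invertible $c\in\sC$ and every $\ep>0$
there are $a,b\in\sA$ of norm one with $\|ca\|<\ep$ and $\|bc\|<\ep$.
\end{itemize}
Condition (T1) is convex approximation in modulus, in the sense
of~\cite{BL03}, on both sides.
Clearly $\sA$ is thick if and only if $\sA^*$ is.

If each of the sets $\{a^*a: a\in\sA\}$ and $\{aa^*:a\in\sA\}$ is dense in
the positive cone of $\sC$, then $\sA$ is thick.
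Indeed, given $c$ as in (T2), the functional calculus provides $y\ge0$ of
norm one with $\|cy\|<\ep/2$, and we take $aa^*$ and $b^*b$ close to $y^2$.
In particular, logmodular algebras are thick, the second set being dense
by taking inverses.

If $\sA$ is thick in $\sC$, then $\sC$ is its \cstar-envelope.
By (T1), $\sA$ generates $\sC$.
A nonzero closed ideal of $\sC$ contains a positive $y$ of norm one, and
(T2) gives $a\in\sA$ with $\|a-ya\|<\|a\|$.
So no proper quotient map of $\sC$ is isometric on $\sA$.

For a unit vector $\xi$ in a representation $\pi$, put
$\om_\xi(c)=\ip{\pi(c)\xi}{\xi}$.
Suppose that $\pi$ is irreducible.
Then $\om_\xi$ determines $\xi$ up to a scalar.
Moreover, there is a net $(e_\lambda)$ of positive contractions in $\sC$
with
\begin{equation}\label{eq:excise}
\pi(e_\lambda)\xi=\xi,\qquad
\lim_\lambda\|ce_\lambda\|^2=\om_\xi(c^*c),\qquad
\lim_\lambda\|e_\lambda c\|^2=\om_\xi(cc^*)\qquad(c\in\sC).
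\end{equation}
This is a form of the excision theorem of Akemann, Anderson and
Pedersen~\cite{AAP86}.
To see it, let $(1-e_\lambda)$ be a right approximate unit of positive
contractions in the left ideal $N=\{c:\pi(c)\xi=0\}$.
By Kadison's transitivity theorem, each $c$ differs from $\|\pi(c)\xi\|$
times a unitary by an element of $N$.
Hence $\limsup_\lambda\|ce_\lambda\|\le\|\pi(c)\xi\|$, while
$\|ce_\lambda\|\ge\|\pi(c)\xi\|$ for all $\lambda$.
The last formula follows by taking adjoints.


\section{Extending Isomorphisms to the C$^*$-Envelope}

Throughout this section, $\sA$ is thick in $\sC$, $\sB$ is thick in $\sE$,
$\theta\colon\sA\to\sB$ is a bounded isomorphism, and
$$
K=\|\theta\|\,\|\theta^{-1}\| .
$$
The same hypotheses hold, with the same $K$, for $\theta^{-1}$ and for the
isomorphism $a^*\mapsto\theta(a)^*$ of $\sA^*$ onto $\sB^*$.
We begin by moving states from $\sC$ to $\sE$.

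\begin{lma}\label{lma:states}
For every state $\fe$ of $\sC$ there is a state $\fe'$ of $\sE$ such that
$$
\fe'\bigl(\theta(a)^*\theta(a)\bigr)\le K^2\fe(a^*a)\qquad(a\in\sA).
$$
\end{lma}

\begin{proof}
The pairs $(\fe,\fe')$ satisfying these inequalities form a weak* compact
convex set.
By the Krein--Milman theorem, we may therefore assume that $\fe$ is pure.
Let $(e_\lambda)$ be a net for $\fe$ as in~\eqref{eq:excise}.

Fix $\lambda$ and $n\ge1$.
Since $1-e_\lambda$ is not invertible, (T2) gives $g\in\sA$ with $\|g\|=1$
and $\|g-e_\lambda g\|<1/n$.
Put $h=\theta(g)$, so that $\|h\|\ge\|\theta^{-1}\|^{-1}$, and choose a
state $\rho$ of $\sE$ with $\rho(h^*h)=\|h\|^2$.
Then $\fe'_{\lambda,n}(x)=\rho(h^*xh)/\|h\|^2$ is a state of $\sE$, and
$$
\fe'_{\lambda,n}\bigl(\theta(a)^*\theta(a)\bigr)
\le\frac{\|\theta(ag)\|^2}{\|h\|^2}
\le K^2\|ag\|^2
\le K^2\Bigl(\|ae_\lambda\|+\frac{\|a\|}{n}\Bigr)^2 .
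$$
By~\eqref{eq:excise}, any weak* cluster point of the net
$(\fe'_{\lambda,n})$ will do.
\end{proof}

For a pure state, the inequality can be reversed.

\begin{lma}\label{lma:pure}
For every pure state $\fe$ of $\sC$ there is exactly one state $\rho$ of
$\sE$ such that, for some constant $M$,
\begin{equation}\label{eq:dominate}
\rho\bigl(\theta(a)^*\theta(a)\bigr)\le M\fe(a^*a)\qquad(a\in\sA).
\end{equation}
This state, denoted $R\fe$, is pure and satisfies
\begin{equation}\label{eq:twosided}
K^{-2}\fe(a^*a)\le R\fe\bigl(\theta(a)^*\theta(a)\bigr)\le K^2\fe(a^*a)
\qquad(a\in\sA).
\end{equation}
The map $R$ is a bijection from the pure states of $\sC$ onto those of
$\sE$, and its inverse is the corresponding map for $\theta^{-1}$.
\end{lma}

\begin{proof}
Let $\Omega$ be the set of states $\rho$ that satisfy~\eqref{eq:dominate}
for some $M$, and let $\fe'\in\Omega$ be given by Lemma~\ref{lma:states}.
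If $\rho\in\Omega$, the same lemma for $\theta^{-1}$ gives a state $\psi$
of $\sC$ with
$$
\psi(a^*a)\le K^2\rho\bigl(\theta(a)^*\theta(a)\bigr)\le K^2M\fe(a^*a).
$$
By (T1), $\psi\le K^2M\fe$, and since $\fe$ is pure, $\psi=\fe$.
Thus
\begin{equation}\label{eq:reverse}
\fe(a^*a)\le K^2\rho\bigl(\theta(a)^*\theta(a)\bigr)
\qquad(a\in\sA,\ \rho\in\Omega).
\end{equation}
It follows that $\fe'(b^*b)\le K^4\rho(b^*b)$ for $b\in\sB$.
So by (T1), every $\rho\in\Omega$ satisfies $\rho\ge K^{-4}\fe'$.

Given $\rho\in\Omega$, let $t\le1$ be the largest number with
$\rho\ge t\fe'$.
If $t<1$, then the state $(\rho-t\fe')/(1-t)$ belongs to $\Omega$ and so
dominates $K^{-4}\fe'$, contrary to the choice of $t$.
Hence $t=1$ and $\rho=\fe'$.
We have shown that $\Omega=\{\fe'\}$.
Every state dominated by a multiple of $\fe'$ lies in $\Omega$, so $\fe'$
is pure.

Lemma~\ref{lma:states} and~\eqref{eq:reverse} give~\eqref{eq:twosided}.
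They also show that the state which $\theta^{-1}$ assigns to $R\fe$ is
$\fe$, and the last assertion follows by symmetry.
\end{proof}

Since $R$ is onto, summing~\eqref{eq:twosided} gives
\begin{equation}\label{eq:column}
\Bigl\|\sum\theta(a_i)^*\theta(a_i)\Bigr\|
\le K^2\Bigl\|\sum a_i^*a_i\Bigr\|\qquad(a_1,\dots,a_m\in\sA).
\end{equation}
Lemma~\ref{lma:pure}, applied to $\sA^*$ and $\sB^*$, gives a second
bijection $L$ of pure states.
Here $L\fe$ is the only state $\rho$ of $\sE$ such that
$\rho\bigl(\theta(a)\theta(a)^*\bigr)\le M\fe(aa^*)$ for some $M$ and all
$a\in\sA$.
The maps $R$ and $L$ are usually different.
The next lemma shows that they are dual to one another.

\begin{lma}\label{lma:pairing}
Let $\pi$ and $\sigma$ be irreducible representations of $\sC$ and $\sE$
on $H$ and $H'$, and let $\xi,\eta\in H$ and $\xi'\in H'$ be unit vectors
with $\om_{\xi'}=R\om_\xi$.
If $a\in\sA$ and $\ip{\pi(a)\xi}{\eta}\ne0$, then there is a unit vector
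$\eta'\in H'$ with $\om_{\eta'}=L\om_\eta$, and
$$
|\ip{\pi(a)\xi}{\eta}|\le K^2\,|\ip{\sigma(\theta(a))\xi'}{\eta'}| .
$$
\end{lma}

\begin{proof}
Let $(e_\lambda)$ be a net for $\eta$ as in~\eqref{eq:excise}.
For each index $\nu=(\lambda,n)$, use (T1) to choose $k_1,\dots,k_m\in\sA$
with $\|\sum k_i^*k_i-e_\lambda^2\|<1/n$, and put
$$
x_\nu=\sum k_i^*k_i,\qquad y_\nu=\sum\theta(k_i)^*\theta(k_i).
$$
By~\eqref{eq:column}, the net $(\sigma(y_\nu))$ is bounded.
Let $Y\ge0$ be a cluster point in the weak operator topology.

For $b\in\sA$, apply~\eqref{eq:column} to the elements $k_ib$ to get
$\|\theta(b)^*y_\nu\theta(b)\|\le K^2\|b^*x_\nu b\|$.
By~\eqref{eq:excise}, the right side tends to $K^2\om_\eta(bb^*)$.
Therefore
\begin{equation}\label{eq:Yupper}
\|\sigma(\theta(b))^*Y^{1/2}\|^2\le K^2\om_\eta(bb^*)\qquad(b\in\sA),
\end{equation}
and in particular $\|Y\|\le K^2$.

Now put $\zeta=\pi(a)\xi$ and $\zeta'=\sigma(\theta(a))\xi'$.
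Applying~\eqref{eq:twosided} to the elements $k_ia$ gives
$\ip{\pi(x_\nu)\zeta}{\zeta}\le K^2\ip{\sigma(y_\nu)\zeta'}{\zeta'}$.
Since $\pi(e_\lambda)\eta=\eta$, we have
$\|\pi(e_\lambda)\zeta\|\ge|\ip{\zeta}{\eta}|$.
Hence
\begin{equation}\label{eq:Ylower}
|\ip{\zeta}{\eta}|^2\le K^2\ip{Y\zeta'}{\zeta'},
\end{equation}
and so $Y\ne0$.

By~\eqref{eq:Yupper} and the uniqueness of $L\om_\eta$, every unit vector
in the range of $Y^{1/2}$ induces the state $L\om_\eta$.
As $\sigma$ is irreducible, this range is spanned by one unit vector
$\eta'$.
Thus $\ip{Y\zeta'}{\zeta'}\le K^2|\ip{\zeta'}{\eta'}|^2$, and the lemma
follows from~\eqref{eq:Ylower}.
\end{proof}

We now linearize $R$.
The argument is a simple case of the one behind the fundamental theorem of
projective geometry.

\begin{lma}\label{lma:spatial}
Let $\fe$ be a pure state of $\sC$, and let $\pi$ on $H$ and $\sigma$ on
$H'$ be the GNS representations of $\fe$ and $R\fe$.
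There is an invertible operator $S\colon H\to H'$ with
$\|S\|,\|S^{-1}\|\le K^2$ and
$$
\sigma(\theta(a))=S\pi(a)S^{-1}\qquad(a\in\sA).
$$
\end{lma}

\begin{proof}
By Lemma~\ref{lma:pairing} with $a=1$, the pure states $R\om_\xi$ and
$L\om_\eta$ are equivalent whenever $\xi,\eta\in H$ are not orthogonal.
For any two unit vectors there is a third that is orthogonal to neither.
So $R$ and $L$ both carry the vector states of $\pi$ into those of
$\sigma$.
The same reasoning for $\theta^{-1}$ shows that they are onto.
We may thus regard $R$ and $L$ as bijections from the lines of $H$ to the
lines of $H'$, and we write $R\xi$ and $L\xi$ for the images of $\bbC\xi$.
We drop $\pi$ and $\sigma$ from the notation.

Let $\xi,\eta\in H$, $\xi'\in R\xi$ and $\eta'\in L\eta$ be unit vectors.
By Lemma~\ref{lma:pairing} for $\theta$ and $\theta^{-1}$, each of the
functionals $a\mapsto\ip{a\xi}{\eta}$ and
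$a\mapsto\ip{\theta(a)\xi'}{\eta'}$ is bounded in modulus by $K^2$ times
the other.
They have the same kernel, so there is a scalar $\lambda$ with
\begin{equation}\label{eq:proportional}
\ip{\theta(a)\xi'}{\eta'}=\lambda\ip{a\xi}{\eta}\quad(a\in\sA),
\qquad K^{-2}\le|\lambda|\le K^2 .
\end{equation}
In particular, $\xi\perp\eta$ if and only if $R\xi\perp L\eta$.
Because $L$ is onto, it follows that
\begin{equation}\label{eq:collinear}
R(\xi+\zeta)\subseteq R\xi+R\zeta
\end{equation}
whenever $\xi$, $\zeta$ and $\xi+\zeta$ are nonzero.

If $\dim H=1$, then $\dim H'=1$ and the lemma follows at once
from~\eqref{eq:proportional}.
Otherwise, since $\sA$ generates $\sC$, there are $a_0\in\sA$ and a unit
vector $\eta_0$ with $\eta_0$ and $a_0^*\eta_0$ linearly independent.
Fix a unit vector $\eta_0'\in L\eta_0$, and define linear maps into
$\bbC^2$ by
$$
F\xi=\bigl(\ip{\xi}{\eta_0},\ip{a_0\xi}{\eta_0}\bigr),\qquad
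F'\xi'=\bigl(\ip{\xi'}{\eta_0'},\ip{\theta(a_0)\xi'}{\eta_0'}\bigr).
$$
The kernel of $F$ has codimension two.
Let $U=H\setminus\ker F$.
By~\eqref{eq:proportional}, for each $\xi\in U$ there is a unique vector
$S\xi\in R\xi$ with $F'S\xi=F\xi$, and
\begin{equation}\label{eq:Sbounds}
K^{-2}\|\xi\|\le\|S\xi\|\le K^2\|\xi\| .
\end{equation}
Clearly $S(t\xi)=tS\xi$ for nonzero scalars $t$.

Suppose that $F\xi$ and $F\zeta$ are linearly independent.
By~\eqref{eq:collinear}, $S(\xi+\zeta)$ is a linear combination of $S\xi$
and $S\zeta$, and applying $F'$ shows that $S(\xi+\zeta)=S\xi+S\zeta$.
Replacing $\zeta$ by $-\zeta$ gives $\|S\xi-S\zeta\|\le K^2\|\xi-\zeta\|$.
This inequality then holds for all $\xi,\zeta\in U$, since there are
vectors $\chi$ arbitrarily near $\xi$ with $F\chi$ a multiple of neither
$F\xi$ nor $F\zeta$.
So $S$ extends continuously to $H$.
The pairs $(\xi,\zeta)$ with $F\xi$ and $F\zeta$ independent are dense in
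$H\times H$, and hence the extension is linear.
It still satisfies~\eqref{eq:Sbounds}.

Now take any unit vectors $\eta\in H$ and $\eta'\in L\eta$.
For $\xi\in U$, we have $\ip{S\xi}{\eta'}=0$ if and only if
$\ip{\xi}{\eta}=0$.
As $\eta^\perp$ is not contained in $\ker F$, the set $U\cap\eta^\perp$ is
dense in $\eta^\perp$.
Thus there is a scalar $\mu\ne0$ with
$\ip{S\xi}{\eta'}=\mu\ip{\xi}{\eta}$ for all $\xi\in H$.
Every unit vector of $H'$ occurs as some $\eta'$, so $S$ has dense range
and is invertible.

Finally, if $\xi\in U$ and $\ip{\xi}{\eta}\ne0$, then
$a\mapsto\ip{\theta(a)S\xi}{\eta'}$ is a multiple of
$a\mapsto\ip{a\xi}{\eta}$ by~\eqref{eq:proportional}.
Taking $a=1$ shows that the multiple is $\mu$.
Therefore
$$
\ip{\theta(a)S\xi}{\eta'}=\mu\ip{a\xi}{\eta}=\ip{Sa\xi}{\eta'}.
$$
These $\xi$ are dense and $\eta'$ is arbitrary, so $\theta(a)S=Sa$.
\end{proof}

It remains to see that $S$ conjugates $\sC$ into $\sE$ itself, and not
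merely into a weak closure.
For this we need what Davidson and Katsoulis~\cite{DK11} call the Fuglede
property.
The proof uses Rosenblum's device~\cite{Ros58}.

\begin{lma}\label{lma:fuglede}
If $\pi$ is a unital $*$-representation of $\sC$, then
$\pi(\sA)'=\pi(\sC)'$.
\end{lma}

\begin{proof}
Let $T\in\pi(\sA)'$.
For $a\in\sA$,
$$
T^*\pi(a^*a)T=\pi(a)^*T^*T\pi(a)\le\|T\|^2\pi(a^*a).
$$
By (T1), $T^*\pi(x)T\le\|T\|^2\pi(x)$ for all positive $x\in\sC$.
So if $h\in\pi(\sC)$ is selfadjoint and $t$ is real, then
$\|e^{th}Te^{-th}\|\le\|T\|$.
The entire function $z\mapsto e^{zh}Te^{-zh}$ is therefore bounded, hence
constant, and $T$ commutes with $h$.
\end{proof}

Here is the main theorem.

\begin{thm}\label{thm:extend}
Let $\sA$ and $\sB$ be logmodular, or more generally thick, subalgebras of
\cstar-algebras $\sC$ and $\sE$.
Every bounded isomorphism $\theta\colon\sA\to\sB$ extends uniquely to an
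isomorphism $\Theta\colon\sC\to\sE$, and
$$
\|\Theta\|_{cb},\ \|\Theta^{-1}\|_{cb}\le
\bigl(\|\theta\|\,\|\theta^{-1}\|\bigr)^4 .
$$
If $\theta$ is isometric, then $\Theta$ is a $*$-isomorphism.
\end{thm}

\begin{proof}
Take the direct sum, over all pure states of $\sC$, of the representations
and operators in Lemma~\ref{lma:spatial}.
Since $R$ is onto, the resulting representations of $\sC$ and $\sE$ are
both faithful.
After identifying the two Hilbert spaces by a unitary, we have
$\sC,\sE\subseteq B(H)$ and an invertible $S\in B(H)$ with
$\|S\|,\|S^{-1}\|\le K^2$ and $\theta=\Ad S|_\sA$.

Let $\sF$ be the \cstar-algebra generated by $\sC$, $\sE$ and $S$, and
place $\sF$ in its universal representation.
By Lemma~\ref{lma:fuglede}, $\sA''=\sC''$ and $\sB''=\sE''$ there.
Since $S\sA S^{-1}=\sB$, it follows that $S\sC''S^{-1}=\sE''$.
Every bounded functional on $\sF$ is now ultraweakly continuous, so the
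Hahn--Banach theorem gives $\sF\cap\sC''=\sC$ and $\sF\cap\sE''=\sE$.
Hence
$$
S\sC S^{-1}=S(\sF\cap\sC'')S^{-1}=\sF\cap\sE''=\sE .
$$
Thus $\Theta=\Ad S|_\sC$ is an extension with the stated bounds.
If $K=1$, then $S$ is unitary.

For uniqueness, it is enough to show that an automorphism $\beta$ of $\sC$
that fixes $\sA$ pointwise is the identity.
As $\sC$ is semisimple, $\beta$ is bounded~\cite{Joh67}.
Since $\sC$ is thick in itself, the first paragraph gives faithful
$*$-representations $\pi_1,\pi_2$ of $\sC$ and an invertible $T$ with
$\pi_2(\beta(c))T=T\pi_1(c)$ for $c\in\sC$.
The operator $\left(\begin{smallmatrix}0&0\\T&0\end{smallmatrix}\right)$
commutes with $(\pi_1\oplus\pi_2)(\sA)$, and so with
$(\pi_1\oplus\pi_2)(\sC)$ by Lemma~\ref{lma:fuglede}.
That is, $\pi_2(c)T=T\pi_1(c)$, whence $\beta(c)=c$.
\end{proof}

Gardner's theorem~\cite{Gar65}, applied to $\Theta$, gives the following.

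\begin{cor}\label{cor:envelope}
Thick algebras that are isomorphic as Banach algebras have $*$-isomorphic
\cstar-envelopes.
\end{cor}

\begin{example}\label{ex:sharp}
It is not enough for one of the two algebras to be thick.
The upper triangular matrices $\bT_2$ have factorization in $\bM_2$.
Put $s=1+e_{12}$ and $\sB=\{a\oplus sas^{-1}:a\in\bT_2\}$, so that $\sB$ is
isomorphic to $\bT_2$.
The elements $a=e_{11}$ and $a=s^{-1}e_{11}s$ show that neither summand is
an isometric representation of $\sB$.
So the \cstar-envelope of $\sB$ is $\bM_2\oplus\bM_2$.
\end{example}


\section{Automatic Continuity}

Let $\theta$ be an algebraic isomorphism from a Banach algebra $\sA$ onto a
Banach algebra $\sB$.
Its separating space $\sS$ consists of the limits of those convergent
sequences $(\theta(a_n))$ for which $a_n\to0$.
It is a closed ideal of $\sB$, and it is zero exactly when $\theta$ is
bounded.
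We follow the method of~\cite[Section~1]{DHK01}, which rests on two facts.

\begin{lma}\label{lma:separating}
\begin{itemize}
\item[(i)] For every sequence $(b_n)$ in $\sB$, the decreasing sequences of
subspaces $\ov{b_1\cdots b_n\sS}$ and $\ov{\sS b_n\cdots b_1}$ are
eventually constant.
\item[(ii)] If $p,q\in\sB$ are idempotents and $p\sB q$ is finite
dimensional, then $p\sS q=(0)$.
\end{itemize}
\end{lma}

\begin{proof}
Part (i) is Sinclair's stability lemma, in the form
of~\cite[Lemma~1.1]{DHK01}.
For (ii), the map $a\mapsto p\theta(a)q$ is continuous, because it factors
through the bounded finite rank map
$a\mapsto\theta^{-1}(p)\,a\,\theta^{-1}(q)$.
\end{proof}

Let $\sM$ be a von Neumann algebra with a faithful normal tracial state
$\tau$.
A weak* closed subalgebra $\sB$ is a \emph{finite subdiagonal algebra} in
$\sM$ if $\sB+\sB^*$ is weak* dense in $\sM$ and the $\tau$-preserving
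conditional expectation onto $\sB\cap\sB^*$ is multiplicative on
$\sB$~\cite{Arv67}.
Examples are $H^\infty$, the nest subalgebras of $\sM$, and the analytic
subalgebras of von Neumann algebras of ordered groups.
By a theorem of Exel~\cite{Exe88}, such an algebra is maximal in Arveson's
sense.
So the following result applies to it.
The first statement is due to Arveson~\cite[Theorem~4.2.1]{Arv67}; for the
second, apply~\cite{Sai79} or~\cite[Theorem~8.1]{PX03} to $\sB^*$.

\begin{thm}\label{thm:factor}
A finite subdiagonal algebra $\sB$ in $\sM$ has factorization.
If $x\in\sM$ is injective and $x^{-1}\in L^2(\sM,\tau)$, then
$xu\in\sB$ for some unitary $u\in\sM$.
\end{thm}

A subdiagonal algebra need not contain any nontrivial projections.
The next lemma provides a substitute for the orthogonal projections used
in~\cite{DHK01}.
Let $z$ be the supremum of the minimal projections of $\sM$; it is
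central.

\begin{lma}\label{lma:outer}
Let $\sB$ be a finite subdiagonal algebra in $\sM$, let $s\in\sM$ satisfy
$(1-z)s\ne0$, and let $b\in\sM$ be injective.
Then there is an injective $b'\in\sB$ such that $bs$ is not in the norm
closure of $bb'\sM$.
\end{lma}

\begin{proof}
The element $y=(1-z)bs$ is nonzero.
Choose $\delta>0$ so that the spectral projection $p$ of $yy^*$ for
$[\delta^2,\infty)$ is nonzero.
As $p\le1-z$, there are nonzero projections $p_k\le p$ with
$\tau(p_k)\le2^{-k}$, for $k\ge1$.
They satisfy $\|p_kbs\|=\|p_ky\|\ge\delta$.

Let $q_k$ be the right support of $p_kb$, so that $\tau(q_k)\le2^{-k}$.
Put $r_0=1$ and $r_k=\bigvee_{j\ge k}q_j$ for $k\ge1$.
These projections decrease, and $\tau(r_k)\le2^{1-k}$.
Hence
$$
x=\sum_{k=0}^\infty\frac{r_k-r_{k+1}}{k+1}
$$
is injective, with inverse in $L^2(\sM,\tau)$.
By Theorem~\ref{thm:factor}, $b'=xu\in\sB$ for some unitary $u$, and
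$$
\|p_kbb'\|=\|p_kb\,r_kx\|\le\frac{\|b\|}{k+1}.
$$
So $\|p_km\|\to0$ for every $m$ in the closure of $bb'\sM$, which excludes
$m=bs$.
\end{proof}

\begin{thm}\label{thm:continuous}
Let $\sB$ be a subalgebra of a \cstar-algebra $\sE$, and assume one of the
following:
\begin{itemize}
\item[(i)] $\sB$ contains a maximal abelian selfadjoint subalgebra (masa)
of $\sE$;
\item[(ii)] $\sB$ is a finite subdiagonal algebra;
\item[(iii)] the intersection of the sets $v\sB$, over all isometries
$v\in\sB$, is zero.
\end{itemize}
Then every algebraic isomorphism from a Banach algebra onto $\sB$ is
bounded.
\end{thm}

\begin{proof}
(i) Let the masa be $C(X)$.
The closed ideal $\{d\in C(X):d\sS=(0)\}$ consists of the functions
vanishing on some closed set $Z$.
Suppose that $Z$ is infinite.
Then there are functions $0\le d_k\le1$ with disjoint supports, none of
which vanishes identically on $Z$.
Put $b_n=\sum_{k\ge n}2^{-k}d_k$.
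Then $d_nb_1\cdots b_{n+1}=0$, while $d_nb_1\cdots b_n$ is a positive
multiple of $d_n^{n+1}$ and so does not annihilate $\sS$.
This contradicts Lemma~\ref{lma:separating}(i).

Thus $Z$ is finite.
Given $x\in Z$, choose $d\in C(X)$ that is $1$ at $x$ and $0$ on the rest
of $Z$, and choose $s\in\sS$ with $ds\ne0$.
For $f\in C(X)$ we have $fds=f(x)ds$.
So $dss^*d^*$ commutes with $C(X)$, and is therefore a nonzero element of
$C(X)$ supported at $x$.
Hence $x$ is isolated.
Its characteristic function $p_x$ is minimal in $\sE$, in the sense that
$p_x\sE p_x=\bbC p_x$, because this corner commutes with $C(X)$.
With $p=\sum_{x\in Z}p_x$, we have $\sS=p\sS$.
In the same way, $\sS=\sS q$ for a finite sum $q\in C(X)$ of minimal
projections.
As $p\sE q$ is finite dimensional, Lemma~\ref{lma:separating}(ii) gives
$\sS=(0)$.

(ii) Let $\sM$ and $z$ be as above, and suppose that $(1-z)s\ne0$ for some
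$s\in\sS$.
Starting from $b_1=1$, Lemma~\ref{lma:outer} produces injective elements
$b_n\in\sB$ with $b_1\cdots b_ns\notin\ov{b_1\cdots b_{n+1}\sS}$ for all
$n$.
This contradicts Lemma~\ref{lma:separating}(i), so $\sS\subseteq z\sM$.

Since $\sM$ is finite, $z$ is a sum of central projections $e$ for which
$e\sM$ is a matrix algebra.
Fix such an $e$.
By Theorem~\ref{thm:factor}, there are unitaries $u_n$ with
$\bigl(e+\frac1n(1-e)\bigr)u_n\in\sB$.
A subsequence of these elements converges in norm to a unitary $v$ of
$e\sM$.
As $e$ is a limit of positive powers of $v$, we have $e\in\sB$.
By Lemma~\ref{lma:separating}(ii), $e\sS=(0)$, and hence $\sS=(0)$.

(iii) If $v\in\sB$ is an isometry, then each $v^n\sS$ is closed, and so
$v^n\sS=v^{n+1}\sS$ for some $n$.
Therefore $\sS=v\sS\subseteq v\sB$ for every such $v$.
\end{proof}

\begin{remark}
Part (i) extends the theorem of~\cite{DHK01} for limit algebras, whose
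choice of the elements $b_n$ we have borrowed, and that of Gilfeather and
Moore~\cite{GM86} for CSL algebras.
In the unital case it also covers triangular subalgebras of groupoid
\cstar-algebras, where~\cite{DHK01} reports an earlier announcement with an
incomplete proof.
An argument like that for (iii) appears in~\cite{DK08}.
We do not know whether algebraic isomorphisms between arbitrary logmodular
algebras are bounded.
\end{remark}


\section{Algebraic Isomorphisms between Subdiagonal Algebras}

We turn to the question of whether isomorphic algebras are isometrically
isomorphic.
Two facts about \cstar-algebras are needed.
First, every isomorphism $\sC\to\sE$ has the form $e^\delta\circ\alpha$,
where $\alpha$ is a $*$-isomorphism and $\delta$ is a derivation of
$\sE$~\cite{Oka74}.
Second, the derivations of a von Neumann algebra or of a simple unital
\cstar-algebra are inner.
Both can be found in~\cite[Section~4.1]{Sak71}.

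\begin{thm}\label{thm:almost}
Let $\sA$ be thick in $\sC$ and let $\sB$ be logmodular in $\sE$, where
$\sE$ is simple or is a von Neumann algebra.
Let $\theta\colon\sA\to\sB$ be a bounded isomorphism, and let $\ep>0$.
Then there are an invertible element $b$ of $\sB$, a $*$-isomorphism
$\alpha\colon\sC\to\sE$, and a positive invertible $y\in\sE$ with
$\|y-1\|<\ep$, such that
$$
b\,\theta(a)\,b^{-1}=y\,\alpha(a)\,y^{-1}\qquad(a\in\sA).
$$
If $\sB$ has factorization, then we may take $y=1$.
\end{thm}

\begin{proof}
By the two facts just quoted, the extension of $\theta$ given by
Theorem~\ref{thm:extend} is $\Ad x\circ\alpha_0$ for some invertible
$x\in\sE$ and some $*$-isomorphism $\alpha_0$.
Choose $b$, invertible in $\sB$, with $b^*b$ so close to $(xx^*)^{-1}$ that
$\|\,|bx|-1\|<\ep$.
If $\sB$ has factorization, choose $b^*b=(xx^*)^{-1}$, so that $|bx|=1$.
The element $u=bx\,|bx|^{-1}$ is a unitary in $\sE$.
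Put $y=u|bx|u^*$ and $\alpha=\Ad u\circ\alpha_0$.
Then $bx=yu$, which gives the formula.
\end{proof}

In particular, such algebras $\sA$ and $\sB$ admit isomorphisms which,
together with their inverses, have completely bounded norm arbitrarily
close to $1$.

\begin{example}
The error $y$ cannot be removed in general.
Let $\sB$ be the algebra of a nest on a separable Hilbert space $H$, and
let $x\in B(H)$ be positive and invertible.
By Davidson's similarity theorem~\cite{Dav84}, the map $N\mapsto x^{1/2}N$
on the nest is implemented by invertible operators $S$ arbitrarily close to
unitaries.
Then $b=S^{-1}x^{1/2}$ is invertible in $\sB$ and $b^*b$ is close to $x$.
So $\sB$ is logmodular in $B(H)$.
By the same theorem, the algebras of the Volterra nest and of its twofold
ampliation are similar.
No $*$-isomorphism carries one onto the other, since only the first has an
abelian diagonal.
\end{example}

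For finite subdiagonal algebras, neither the error nor the assumption of
boundedness is needed.

\begin{thm}\label{thm:subdiagonal}
Let $\sA$ and $\sB$ be finite subdiagonal algebras in $\sM$ and $\sN$, and
let $\theta\colon\sA\to\sB$ be an algebraic isomorphism.
Then there are a $*$-isomorphism $\alpha\colon\sM\to\sN$ with
$\alpha(\sA)=\sB$, and an invertible element $b$ of $\sB$, such that
$$
\theta(a)=b^{-1}\alpha(a)\,b\qquad(a\in\sA).
$$
In particular, $\theta$ is completely bounded and weak* continuous, and
$\sA$ and $\sB$ are completely isometrically isomorphic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:continuous}(ii), $\theta$ is bounded.
By Theorem~\ref{thm:factor}, both algebras have factorization.
So Theorem~\ref{thm:almost} applies with $y=1$, and
$\alpha(\sA)=b\sB b^{-1}=\sB$.
\end{proof}

Up to amplification, even the category of modules determines the
inclusion.

\begin{cor}\label{cor:morita}
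Let $\sA$ and $\sB$ be finite subdiagonal algebras in $\sM$ and $\sN$ that
are Morita equivalent as complex algebras.
Then for some $n$ and some projection $p\in\bM_n(\sA\cap\sA^*)$, there is a
$*$-isomorphism of $\sN$ onto $p\,\bM_n(\sM)\,p$ that carries $\sB$ onto
$p\,\bM_n(\sA)\,p$.
\end{cor}

\begin{proof}
By Morita's theorem, $\sB$ is isomorphic to $e\,\bM_n(\sA)\,e$ for an
idempotent $e\in\bM_n(\sA)$.
The element $x=e^*e+(1-e)^*(1-e)$ is positive and invertible, and
$xe=e^*x$.
As $\bM_n(\sA)$ is a finite subdiagonal algebra, $x=a^*a$ with $a$
invertible in $\bM_n(\sA)$.
Then $p=aea^{-1}$ is selfadjoint, and so lies in $\bM_n(\sA\cap\sA^*)$.
The corner $p\,\bM_n(\sA)\,p$ is a finite subdiagonal algebra in
$p\,\bM_n(\sM)\,p$ and is isomorphic to $\sB$.
Now apply Theorem~\ref{thm:subdiagonal}.
\end{proof}

Theorem~\ref{thm:subdiagonal} also answers a measurable version of Power's
question~\cite[Problem~7.8]{Pow92} of whether the spectrum is an algebraic
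invariant.
Let $G$ be a countable measure preserving Borel equivalence relation on a
standard probability space $X$.
Let $P\subseteq G$ be a Borel partial order with $P\cup P^{-1}=G$.
The elements of the Feldman--Moore algebra $L(G)$ that are supported on $P$
form a finite subdiagonal algebra $\sT(P)$, with diagonal
$L^\infty(X)$~\cite{MSS88}.
Muhly, Saito and Solel proved the following for isometric isomorphisms.

\begin{cor}\label{cor:mss}
Two such algebras $\sT(P_1)$ and $\sT(P_2)$ are algebraically isomorphic if
and only if there is a measure class preserving isomorphism $X_1\to X_2$
that carries $P_1$ onto $P_2$, modulo null sets.
\end{cor}

\begin{proof}
If the algebras are isomorphic, then Theorem~\ref{thm:subdiagonal} gives a
$*$-isomorphism $L(G_1)\to L(G_2)$ that carries $\sT(P_1)$ onto $\sT(P_2)$,
and hence $L^\infty(X_1)$ onto $L^\infty(X_2)$.
By~\cite{FM77}, it is induced by an isomorphism of the equivalence
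relations together with a unimodular cocycle.
The cocycle does not change supports, so the isomorphism of relations
carries $P_1$ onto $P_2$.
The converse is clear.
\end{proof}


\section{Groupoid Algebras and Semicrossed Products}

We finish with two families of norm-closed algebras, for which we use the
full generality of Theorem~\ref{thm:extend}.

Let $G$ be a second countable, locally compact, Hausdorff \'etale groupoid
with compact unit space $X$, range map $r$ and source map $s$.
Assume that the units with trivial isotropy are dense in $X$, and let
$\Sigma$ be a twist over $G$.
Then $C(X)$ is a masa in $\sC=C^*_r(G,\Sigma)$, and every Cartan subalgebra
of a separable unital \cstar-algebra arises in this way~\cite{Ren08}.
For an open set $U\subseteq G$, let $C_c(U)$ denote the continuous sections
of the line bundle of $\Sigma$ that have compact support in $U$.
Let $\lambda_x$ be the regular representation on the square summable
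sections over $s^{-1}(x)$, and let $\delta_x$ be its canonical cyclic
vector.

If $P\subseteq G$ is open, contains $X$ and satisfies $PP\subseteq P$, then
the closure $\sA(P)$ of $C_c(P)$ is a subalgebra of $\sC$.
For principal groupoids, these are the algebras studied by Muhly and
Solel~\cite{MS89}.
We call $P$ \emph{directed} if
$$
G=P^{-1}P=PP^{-1}.
$$
This certainly holds if $G=P\cup P^{-1}$.

\begin{lma}\label{lma:directed}
If $P$ is directed, then $\sA(P)$ is thick in $C^*_r(G,\Sigma)$.
\end{lma}

\begin{proof}
If $\gamma_1,\dots,\gamma_n\in G$ have the same range, then there is
$p\in P$ with $p\gamma_i\in P$ for all $i$.
For $n=1$, this says that $G=P^{-1}P$.
If $p$ works for $\gamma_1,\dots,\gamma_{n-1}$, choose $q\in P$ with
$qp\gamma_n\in P$ and use $qp$.
Likewise, if the $\gamma_i$ have the same source, then there is $p\in P$
with $\gamma_ip\in P$ for all $i$.
Since $\sA(P)^*=\sA(P^{-1})$ and $P^{-1}$ is directed, it is enough to
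verify the first half of each of (T1) and (T2).

For (T1), let $c\in C_c(G)$ and $x\in X$.
The set $\supp c\cap r^{-1}(x)$ is finite, so some $p\in P$ with $s(p)=x$
multiplies it into $P$.
Since $\supp c$ is compact and $P$ is open, $p$ lies in an open bisection
$U$ with $U\cdot\supp c\subseteq P$.
We may assume that the line bundle is trivial over $U$.
The sources of finitely many such bisections $U_j$ cover $X$, and a
partition of unity gives $v_j\in C_c(U_j)$ with $\sum v_j^*v_j=1$.
Then $v_jc\in C_c(P)$ and $c^*c=\sum(v_jc)^*(v_jc)$.

For (T2), first let $x$ be a unit with trivial isotropy.
Choose $d_n\in C(X)$ with $0\le d_n\le1=d_n(x)$ and with supports shrinking
to $x$.
We claim that
\begin{equation}\label{eq:localnorm}
\lim_n\|bd_n\|=\|\lambda_x(b)\delta_x\|\qquad(b\in\sC).
\end{equation}
We may assume that $b\in C_c(G)$.
No element of the compact set $\supp(b^*b)\setminus X$ has both range and
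source equal to $x$.
So for large $n$, $d_nb^*bd_n$ is supported in $X$, and its norm tends to
$(b^*b)(x)=\|\lambda_x(b)\delta_x\|^2$, as claimed.

Now let $c\in\sC$ be positive and not invertible, and let $\ep>0$.
The direct sum of the $\lambda_x$ over the units with trivial isotropy is
faithful.
So for one such $x$ there is a finitely supported unit vector $\xi$ with
$\|\lambda_x(c)\xi\|<\ep$.
Choose $p\in P$ with $r(p)=x$ and $(\supp\xi)p\subseteq P$.
Right translation by $p$ is a unitary equivalence between $\lambda_x$ and
$\lambda_{s(p)}$, and $s(p)$ also has trivial isotropy.
We may thus assume that $\supp\xi\subseteq P$.
Then $\xi=\lambda_x(a)\delta_x$ for some $a\in C_c(P)$.
By~\eqref{eq:localnorm}, the elements $ad_n\in\sA(P)$ satisfy
$\|ad_n\|\to1$ and $\lim_n\|cad_n\|<\ep$.
\end{proof}

\begin{thm}\label{thm:groupoid}
For $i=1,2$, let $(G_i,\Sigma_i)$ be as above and let $P_i\subseteq G_i$ be
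directed.
Every algebraic isomorphism $\sA(P_1)\to\sA(P_2)$ is completely bounded and
extends uniquely to an isomorphism of $C^*_r(G_1,\Sigma_1)$ onto
$C^*_r(G_2,\Sigma_2)$.
In particular, these \cstar-algebras are then $*$-isomorphic.
\end{thm}

\begin{proof}
The isomorphism is bounded by Theorem~\ref{thm:continuous}(i).
By Lemma~\ref{lma:directed}, we may apply Theorem~\ref{thm:extend} and
Corollary~\ref{cor:envelope}.
\end{proof}

A unital limit algebra is the algebra $\sA(P)$ of its spectrum $P$, which
is an open subset of an AF equivalence relation~\cite{Pow92}.
For a limit of finite dimensional nest algebras, $G=P\cup P^{-1}$.
So we recover the invariance of the envelope for these
algebras~\cite[Corollary~1.6]{DHK01} without $K$-theory, together with the
further information that the given isomorphism itself extends.
Tensor products of such algebras also have directed spectrum, although
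general limit algebras do not.

Finally, let a discrete group $\Gamma$ act on a \cstar-algebra $\sD$, and
let $u_g$ denote the canonical unitaries of the reduced crossed product
$\sD\rtimes_r\Gamma$.
By an \emph{Ore semigroup} in $\Gamma$ we mean a submonoid $P$ with
$\Gamma=P^{-1}P=PP^{-1}$.
Examples are the positive cone of a left ordered group and any generating
submonoid of an abelian group.
The \emph{semicrossed product} $\sD\rtimes P$ is the closed span of the
elements $du_p$, with $d\in\sD$ and $p\in P$.

\begin{thm}\label{thm:semicrossed}
For $i=1,2$, let $\Gamma_i$ act on $\sD_i$ and let $P_i$ be an Ore
semigroup in $\Gamma_i$.
Every algebraic isomorphism $\sD_1\rtimes P_1\to\sD_2\rtimes P_2$ is
completely bounded and extends uniquely to an isomorphism of
$\sD_1\rtimes_r\Gamma_1$ onto $\sD_2\rtimes_r\Gamma_2$.
In particular, these crossed products are then $*$-isomorphic.
\end{thm}

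\begin{proof}
Drop the subscripts and write $\sB=\sD\rtimes P$.
Let $c=\sum d_gu_g$ be a finite sum.
As in the first paragraph of the proof of Lemma~\ref{lma:directed}, there
are $p,q\in P$ such that $a=u_pc$ and $b=cu_q$ belong to $\sB$.
Since $a^*a=c^*c$ and $bb^*=cc^*$, the criterion in the Preliminaries shows
that $\sB$ is thick in $\sD\rtimes_r\Gamma$.

By Theorem~\ref{thm:extend} and Corollary~\ref{cor:envelope}, only
boundedness remains to be shown.
If $P=\Gamma$, then Theorem~\ref{thm:continuous}(i) applies.
Otherwise, choose $t\in P$ with $t^{-1}\notin P$.
For $q\in P$, the Fourier coefficients of an element of $u_{qt}\sB$ vanish
off $qtP$, and this subset of $P$ does not contain $q$.
Hence $\bigcap_{q\in P}u_{qt}\sB=(0)$, and
Theorem~\ref{thm:continuous}(iii) applies.
\end{proof}


\end{document}
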